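\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Why does the eigenvalue density factorise?]
{Why does the eigenvalue density of a product of truncated orthogonal
matrices factorise?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a product of independent truncations of Haar distributed orthogonal
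matrices, the joint eigenvalue density is a Vandermonde determinant times a
product of weights, which were identified by Forrester, Ipsen and Kumar. We
give a short and self-contained proof of their theorem. Counting invariant
lines and planes expresses the spectrum through two independent spectra of
lower dimension. The density, with its normalisation, then follows by induction
from the $1\times1$ and $2\times2$ cases. We use neither the generalised real
Schur Jacobian nor the known result for a single factor. One argument covers
all truncation sizes, including those for which the factors have no density.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The eigenvalue probability density function (PDF) of an asymmetric real random
matrix is usually found by passing to real Schur form. The Jacobian supplies a
Vandermonde determinant, and the entries above the diagonal blocks must then be
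integrated out. For a few ensembles, what remains is a product of one weight
for each real eigenvalue and one for each complex conjugate pair. This
structure makes the eigenvalues a Pfaffian point process. The classical example
is the real Gaussian ensemble \cite{LS91,Ed97}. Khoruzhenko, Sommers and
\.Zyczkowski \cite{KSZ10} showed that a square corner of a Haar distributed
orthogonal matrix is another. When only one row and column are removed, a
different derivation is available from the sparse matrix models of Killip and
Kozhan \cite{KK17}.

We are concerned with the product
\begin{equation}\label{1.1}
P_m=X_1X_2\cdots X_m,
\end{equation}
where the factors are independent and $X_i$ is the top left $N\times N$ corner
of a Haar distributed matrix in $O(N+L_i)$. Ipsen and Kieburg \cite{IK14} found
the Pfaffian structure of its eigenvalues. Forrester, Ipsen and Kumar
\cite[Theorem~2.1]{FIK20} isolated the real and complex weights, and their
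formulae underlie the asymptotic results of Little, Mezzadri and Simm
\cite{LMS22}.

The proof in \cite{FIK20} brings all $m$ factors to block triangular form at
once, with the Jacobian taken from \cite[Prop.~A.26]{Ip15}. The remaining
integrals are those of the case $m=1$, for which the answer is quoted from
\cite{KSZ10}. That answer in turn comes from integrating a matrix delta
function over the triangular entries and the discarded rows; see
\cite{Ma11,Fi12} for detailed accounts. Moreover, the main argument assumes
$L_i\ge N$, so that each factor has a density. The other cases are treated in a
remark which refers to \cite{Fi12}.

Here we replace all of this by two observations. First, the average of a sum
over the $d$-dimensional invariant subspaces of $P_m$ can be written in terms
of the two diagonal blocks $A,B$ of a block QR decomposition. The price is the
factor
\[
|\det A|^{-(N-d)}\prod_{\alpha\in\sigma(A),\,\beta\in\sigma(B)}|\alpha-\beta|,
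\]
where $\sigma$ denotes the spectrum, with multiplicities. Second, this power of
$|\det A|$ turns $A$ and $B$ into independent copies of \eqref{1.1} in
dimensions $d$ and $N-d$. Eigenvalues can therefore be split off one or two at
a time, and the differences $|\alpha-\beta|$ build up the Vandermonde
determinant. The triangular entries are never integrated, and the size of $L_i$
relative to $N$ plays no role.

Several ingredients come from earlier work. The first observation is the coarea
identity of Dedieu and Shub \cite{DS03}, in the real form used by Armentano,
Chinta, Sahi and Shub \cite{ACSS24} to bound Lyapunov exponents. We include a
direct proof. Passing a QR decomposition through a product of invariant
matrices is standard \cite{Ne86,IK14}, and so is splitting off one real
eigenvalue or one conjugate pair \cite{EKS94,Ed97}. The discarded rows, and a
reduction to size two, already appear in \cite{KSZ10}. Lemma~\ref{lemma2} is a
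block relative of the triangular decomposition of the matrix beta distribution
\cite[\S3.3]{Mu82}. For complex bi-invariant ensembles with a density, Kieburg
and K\"osters \cite{KK16} related the eigenvalues to the Cholesky factor. Our
contribution is the combination which gives the recursion of
Proposition~\ref{prop}, and the resulting proof.

In Section~\ref{s2} we state the theorem. The recursion is derived in
Section~\ref{s3} and solved in Section~\ref{s4}. Apart from elementary
properties of Haar measure, the only result we quote is the area formula.

\section{The eigenvalue PDF}\label{s2}

We begin by recalling a classical density, needed only for $q=1,2$. If
$n\ge p+q$, then a $p\times q$ corner $Y$ of a Haar distributed matrix in
$O(n)$ has PDF
\begin{equation}\label{corner}
\pi^{-pq/2}\prod_{j=0}^{q-1}\frac{\Gamma(\frac{n-j}2)}{\Gamma(\frac{n-p-j}2)}\;
\det(I-Y^TY)^{(n-p-q-1)/2},\qquad \|Y\|<1,
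\end{equation}
where $\|\cdot\|$ is the operator norm. For $q=1$ this is the usual marginal of
the uniform measure on the sphere $S^{n-1}$. For $q=2$, let $u$ be the first
column of the orthogonal matrix and $y$ its first $p$ coordinates. The second
column is uniform on the unit sphere of $u^\perp$, and the coordinate
projection $\Pi:u^\perp\to\R^p$ satisfies $\Pi\Pi^T=I-yy^T$. Hence
$Y=[\,y,\ (I-yy^T)^{1/2}y'\,]$, where $y'$ consists of $p$ coordinates of an
independent uniform point of $S^{n-2}$. Now
$\det(I-Y^TY)=(1-|y|^2)(1-|y'|^2)$ and
$\det(I-yy^T)^{1/2}=(1-|y|^2)^{1/2}$, so multiplying the densities of $y$ and
$y'$ gives \eqref{corner}.

Write $P^{(n)}$ for the product \eqref{1.1} with $N$ replaced by $n$ and the
same $L_1,\ldots,L_m$. Let $\Delta$ denote the Vandermonde determinant, let
$D_+=\{(x,y):x^2+y^2<1,\ y>0\}$, and put
\begin{equation}\label{K}
K_{n,L}=\Big(\frac{2^L}{L!}\Big)^{n/2}
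\prod_{j=1}^n\frac{\Gamma(\frac{L+j}2)}{\Gamma(\frac j2)},
\qquad \K_n=\prod_{i=1}^mK_{n,L_i}.
\end{equation}
By the PDF of the eigenvalues on an event we mean their density restricted to
that event, so that its total mass is the probability of the event.

\begin{theorem}[Forrester, Ipsen and Kumar]\label{theorem}
Let $N,m,L_1,\ldots,L_m$ be positive integers, and let $k+2l=N$. On the event
that $P_m$ has exactly $k$ real eigenvalues, its eigenvalues have the PDF
\begin{equation}\label{pdf}
\frac{\K_N}{k!\,l!}\,
\Big|\Delta\big(\{\lambda_j\}_{j=1}^k\cup\{x_j\pm\ii y_j\}_{j=1}^l\big)\Big|
\prod_{j=1}^kw_r^{(m)}(\lambda_j)\prod_{j=1}^lw_c^{(m)}(x_j,y_j),
\end{equation}
with $\lambda_j\in(-1,1)$ and $(x_j,y_j)\in D_+$. The real weight is
\begin{equation}\label{wr}
w_r^{(m)}(\lambda)=\int_{(-1,1)^m}\delta(\lambda-\lambda^{(1)}\cdots\lambda^{(m)})
\prod_{i=1}^mw(\lambda^{(i)};L_i)\,\dd\lambda^{(i)},
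\end{equation}
where
\[
w(\lambda;L)=\bigg(\frac{L\,\Gamma(\frac{L+1}2)}{2\sqrt\pi\,\Gamma(\frac L2)}\bigg)^{1/2}
(1-\lambda^2)^{L/2-1}.
\]
If every $L_i\ge2$, the complex weight is
\begin{equation}\label{wc}
w_c^{(m)}(x,y)=\int_0^{1-x^2-y^2}
W\big(\diag(\mu_+,\mu_-)\big)\frac{s\,\dd s}{\sqrt{s^2+4y^2}},
\end{equation}
where $\mu_\pm=\frac12\big(\sqrt{s^2+4(x^2+y^2)}\pm s\big)$ and, with the
integral taken over real $2\times2$ matrices $\|G_i\|<1$,
\begin{equation}\label{W}
W(G)=4\pi\int\delta(G-G_1\cdots G_m)
\prod_{i=1}^m\frac{L_i(L_i-1)}{4\pi^2}\det(I-G_iG_i^T)^{(L_i-3)/2}(\dd G_i).
\end{equation}
For arbitrary $L_i\ge1$, the complex weight is
\begin{equation}\label{wcgen}
w_c^{(m)}(x,y)=\frac2\pi\int\frac{\nu_{x^2+y^2}(\dd s)}{\sqrt{s^2+4y^2}},
\end{equation}
where $\dd t\,\nu_t(\dd s)$ is the joint law, on $t>0$, of $t=\det P^{(2)}$ and
the difference $s\ge0$ of the two singular values of $P^{(2)}$.
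\end{theorem}

\begin{remark}
Formula \eqref{wcgen} gives the theorem a meaning when some $L_i=1$, in which
case \eqref{W} has the form $0\cdot\infty$. We have also corrected three slips
in the statement printed in the August 2017 arXiv version of \cite{FIK20}.
There the domain in \eqref{wr} reads $(0,1)^m$, the square root in $\mu_\pm$
appears as a square, and $W$ is $(4\pi)^{m-1}$ times \eqref{W}. The last change
is forced. For $N=m=2$ and $L_1=L_2=4$, the probability of no real eigenvalues
is about $0.2382$ \cite[Table~1]{FIK20}, and $4\pi$ times this exceeds one. The
probabilities computed in that paper do not depend on this constant.
\end{remark}

\section{Lowering the dimension}\label{s3}

Throughout this section $d\in\{1,2\}$ and $N>d$. Matrices of size $N$ are
divided into blocks of sizes $d$ and $N-d$, and $H=O(d)\times O(N-d)$ is the
group of block diagonal orthogonal matrices.

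Given an invertible $M$, choose $\kappa\in O(N)$ uniformly at random, subject
to its first $d$ columns spanning the same subspace as the first $d$ columns of
$M$. The possible choices form a coset $\kappa H$. Define
\begin{equation}\label{tau}
\tau(M)=\kappa^TM=\begin{bmatrix}A&*\\0&B\end{bmatrix}.
\end{equation}
This is the triangular factor in a block QR decomposition of $M$.

We call a random matrix \emph{bi-invariant} if its law is unchanged by left and
right multiplication by fixed orthogonal matrices. Each $X_i$ is bi-invariant.
It is also almost surely invertible: constructing the Haar matrix by
Gram--Schmidt from Gaussian columns shows that $X_i$ is a square Gaussian
matrix times an invertible triangular one. Both properties pass to $P_m$.

\subsection{Counting invariant subspaces}\label{s3.1}

Let $f\ge0$ be a measurable function of two spectra, of sizes $d$ and $N-d$.
Set
\[
S_f(M)=\sum_Vf\big(\sigma(M|_V),\sigma(M|_{\R^N/V})\big),
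\]
where the sum is over the $d$-dimensional subspaces $V\subset\R^N$ invariant
under $M$. Set also
\[
F(A,B)=f\big(\sigma(A),\sigma(B)\big)
\prod_{\alpha\in\sigma(A),\,\beta\in\sigma(B)}|\alpha-\beta|.
\]

We use the area formula \cite[\S3.2]{Fe69}, which is the change of variables
formula with multiplicities. If $\Psi$ is a smooth map between Riemannian
manifolds of equal dimension, $J$ is the modulus of its Jacobian, and
$\phi\ge0$ is measurable, then
\[
\int\sum_{\xi\in\Psi^{-1}(u)}\phi(\xi)\,\dd u=\int\phi(\xi)J(\xi)\,\dd\xi.
\]

\begin{lemma}[cf.\ \cite{DS03,ACSS24}]\label{lemma1}
Let $P$ be bi-invariant and almost surely invertible, and let $A,B$ be the
diagonal blocks of $\tau(P)$. Then
\begin{equation}\label{count}
\E\,S_f(P)=\E\,\frac{F(A,B)}{|\det A|^{N-d}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an invertible $M$. For $V$ in the Grassmannian $\Gr$ of $d$-dimensional
subspaces, choose $Q=Q(V)\in O(N)$ whose first $d$ columns span $V$. After
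cutting $\Gr$ into finitely many Borel pieces, we may take $Q$ to be smooth
near each piece. Let $\kappa=\kappa(V)$ be obtained from $MQ$ by Gram--Schmidt,
so that $\kappa^TMQ$ is upper triangular.

For $U\in O(N)$, the subspace $V$ is invariant under $UM$ exactly when
\[
T=Q^TUMQ=(Q^TU\kappa)(\kappa^TMQ)
\]
is block upper triangular, that is, when $h=Q^TU\kappa$ lies in $H$. The
invariant subspaces of $UM$ therefore correspond to the preimages of $U$ under
\[
\Psi:\Gr\times H\to O(N),\qquad \Psi(V,h)=Qh\kappa^T.
\]
The diagonal blocks $A,B$ of $T=h\kappa^TMQ$ represent the action of $UM$ on
$V$ and on $\R^N/V$.

To find the Jacobian of $\Psi$, introduce the antisymmetric matrices
$\omega=Q^T\dd Q$ and $\eta=Q^T(\dd U)U^TQ$. The invariant volume elements of
$\Gr$, $H$ and $O(N)$ are the products of the independent entries of the lower
left block $\omega_{21}$, of $(\dd h)h^T$, and of $\eta$, respectively. When
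$V$ is held fixed, $\eta=(\dd h)h^T$. In general
$\dd T=\eta T+T\omega-\omega T$, and the vanishing of the lower left block of
$\dd T$ gives
\[
\eta_{21}=\omega_{21}-B\omega_{21}A^{-1}.
\]
So the differential of $\Psi$ is block triangular. One diagonal block is the
identity, and the other has the eigenvalues $1-\beta/\alpha$ with
$\alpha\in\sigma(A)$ and $\beta\in\sigma(B)$. Thus
\[
J=|\det A|^{-(N-d)}\prod_{\alpha,\beta}|\alpha-\beta|.
\]

We have $\vol O(N)=\vol\Gr\cdot\vol H$, since the bijection $(V,h)\mapsto Qh$
has Jacobian one. Hence, for uniformly distributed $U$ and $(V,h)$, the area
formula reads
\[
\E_U\,S_f(UM)=\E_{V,h}\,\frac{F(A,B)}{|\det A|^{N-d}}.
\]
For fixed $V$, the matrix $T=h\kappa^TMQ$ is distributed as $\tau(MQ)$. Now
take $M=P$, independent of $U,V,h$. Both $UP$ and $PQ$ have the law of $P$,
which gives \eqref{count}.
\end{proof}

\subsection{A single truncation}\label{s3.2}

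Fix $L\ge1$, and let $X^{(n)}$ denote the $n\times n$ corner of a Haar
distributed matrix in $O(n+L)$.

\begin{lemma}\label{lemma2}
The diagonal blocks $A,B$ of $\tau(X^{(N)})$ are independent, and $B$ has the
law of $X^{(N-d)}$. For measurable $\phi\ge0$,
\begin{equation}\label{tilt}
\E\,\frac{\phi(A)}{|\det A|^{N-d}}
=\frac{K_{N,L}}{K_{d,L}K_{N-d,L}}\,\E\,\phi(X^{(d)}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega\in O(N+L)$ be the Haar matrix with corner $X^{(N)}$, and let
$\kappa$ be as in \eqref{tau}. The choice of $\kappa$ involves only the first
$d$ columns of $\Omega$ and independent randomness. With rows and columns
grouped in sizes $d$, $N-d$ and $L$, we have
\[
\begin{bmatrix}\kappa^T&0\\0&I_L\end{bmatrix}\Omega
=\begin{bmatrix}A&*&*\\0&B&*\\Y&*&*\end{bmatrix}.
\]

Condition on $\kappa$ and the first $d$ columns of $\Omega$. The last $N-d+L$
columns of the displayed matrix are then a uniformly random orthonormal basis
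of the orthogonal complement of its first $d$ columns. Because of the zero
block, this complement contains the coordinate vectors $e_{d+1},\ldots,e_N$.
Extend these to an orthonormal basis of the complement. In that basis the last
columns form a Haar matrix in $O(N-d+L)$ whose corner is $B$. Hence $B$ has the
law of $X^{(N-d)}$ and is independent of $A$.

Orthonormality of the first $d$ columns gives $A^TA=I-Y^TY$. Since $\kappa$ is
uniform on its coset,
\begin{equation}\label{polar}
A=R\,(I-Y^TY)^{1/2},
\end{equation}
with $R$ Haar distributed in $O(d)$ and independent of $Y$. Now $Y$ is an
$L\times d$ corner of $\Omega$, and $N+L\ge L+d$. So, whatever the value of
$L$, formula \eqref{corner} shows that $Y$ has the PDF
\begin{equation}\label{Y}
c_N\det(I-Y^TY)^{(N-d-1)/2},\qquad
c_N=\pi^{-Ld/2}\prod_{j=0}^{d-1}\frac{\Gamma(\frac{N+L-j}2)}{\Gamma(\frac{N-j}2)}.
\end{equation}
By left invariance, the matrix $X^{(d)}$ is also described by \eqref{polar} and
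\eqref{Y}, with $N=d$. Dividing \eqref{Y} by
$|\det A|^{N-d}=\det(I-Y^TY)^{(N-d)/2}$ gives $c_N/c_d$ times that case of
\eqref{Y}. Finally, \eqref{K} shows that $c_N/c_d=K_{N,L}/(K_{d,L}K_{N-d,L})$.
\end{proof}

\subsection{The recursion}\label{s3.3}

\begin{proposition}\label{prop}
With $P^{(d)}$ and $P^{(N-d)}$ independent,
\begin{equation}\label{rec}
\E\,S_f(P^{(N)})=\frac{\K_N}{\K_d\K_{N-d}}\,\E\,F(P^{(d)},P^{(N-d)}).
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa_{m+1}=I$. For $i=m,\ldots,1$ in turn, choose $\kappa_i$ as in
\eqref{tau} for the matrix $X_i\kappa_{i+1}$, and let
$T_i=\kappa_i^TX_i\kappa_{i+1}$. Given the matrices of higher index,
$X_i\kappa_{i+1}$ has the law of $X_i$. So the $T_i$ are independent, and $T_i$
has the law of $\tau(X_i)$.

The product $T_1\cdots T_m=\kappa_1^TP_m$ is block upper triangular, and
$\kappa_1$ is uniform on its coset. This product is therefore $\tau(P_m)$. Its
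diagonal blocks are $A=A_1\cdots A_m$ and $B=B_1\cdots B_m$, where $A_i,B_i$
are those of $T_i$. Substitute these in \eqref{count}, use
$\det A=\prod_i\det A_i$, and apply Lemma~\ref{lemma2} to each factor.
\end{proof}

\section{Solving the recursion}\label{s4}

\subsection{The two weights}\label{s4.1}

The weights come from the cases $(N,k)=(1,1)$ and $(2,0)$ of
Theorem~\ref{theorem}, which we check directly. The duplication formula
$\Gamma(\frac{L+1}2)\Gamma(\frac L2+1)=2^{-L}\sqrt\pi\,L!$ gives
\[
K_{1,L}\,w(\lambda;L)=\frac{\Gamma(\frac{L+1}2)}{\sqrt\pi\,\Gamma(\frac L2)}
(1-\lambda^2)^{L/2-1},\qquad K_{2,L}=1.
\]
By \eqref{corner}, the first expression is the PDF of a $1\times1$ truncation.
Hence $\K_1w_r^{(m)}$ is the PDF of $P^{(1)}$, which is the case $N=1$.

Next let $G=P^{(2)}$. The squared determinant of each factor is
$\det(I-Y^TY)$, a non-constant polynomial in a matrix $Y$ with the PDF
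\eqref{Y} for $N=d=2$. Hence $t=\det G$ has a density, and $\nu_t$ is defined
for almost every $t\in(0,1)$.

Identify $\R^2$ with $\C$ and write $Gv=av+b\bar v$ with $a,b\in\C$. Then
$t=|a|^2-|b|^2$, and half the trace of $G$ is $x=\operatorname{Re}a$. For $t>0$
the singular values are $|a|\pm|b|$, so that $s=2|b|$ and $|a|^2=t+s^2/4$.
Multiplying $G$ on the left by a rotation multiplies $a$ and $b$ by a phase.
Therefore, given $t>0$ and $s$, the argument of $a$ is uniform, and $x$ has the
PDF $1/(\pi\sqrt{|a|^2-x^2})$ on $|x|<|a|$.

The eigenvalues are $x\pm\ii y$ with $y>0$ exactly when $t=x^2+y^2>x^2$. In
that case $|a|^2-x^2=(s^2+4y^2)/4$. Since $\dd t\,\dd x=2y\,\dd x\,\dd y$, the
PDF of $(x,y)$ is $2y$ times \eqref{wcgen}. As $|\Delta(x\pm\ii y)|=2y$ and
$\K_2=1$, this is the case $(N,k)=(2,0)$.

If every $L_i\ge2$, then \eqref{corner} with $p=q=2$ shows that $G$ has the
bi-invariant PDF $W/4\pi$. We have $(\dd G)=4\,\dd^2a\,\dd^2b$, and integrating
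over the arguments of $a$ and $b$ leaves
\[
4\pi^2\,\dd|a|^2\,\dd|b|^2=2\pi^2s\,\dd t\,\dd s.
\]
Thus $\nu_t(\dd s)=\frac\pi2\,W(\diag(\mu_+,\mu_-))\,s\,\dd s$, with
$\mu_\pm=\frac12(\sqrt{s^2+4t}\pm s)$. The condition $\mu_+<1$ means $s<1-t$,
so \eqref{wcgen} becomes \eqref{wc}.

\subsection{General \textit{N}}\label{s4.2}

\begin{proof}[Proof of Theorem~\ref{theorem}]
The eigenvalues of $P_m$ are almost surely distinct. Indeed, a repeated
eigenvalue gives an invariant line or plane $V$ such that the spectra on $V$
and on $\R^N/V$ intersect. If $f$ is the indicator of this property, then
$F=0$, and \eqref{rec} shows that almost surely there is no such $V$.
Consequently the invariant subspaces of $P_m$ correspond to the subsets of its
spectrum that are closed under complex conjugation.

We use induction on $N$, and may assume that $(N,k)$ is neither $(1,1)$ nor
$(2,0)$. Let $g\ge0$ be a measurable function of the spectrum which vanishes
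unless exactly $k$ eigenvalues are real. Put
$f(\sigma_1,\sigma_2)=g(\sigma_1\cup\sigma_2)$, and note that
\begin{equation}\label{vdm}
|\Delta(\sigma_1)|\,|\Delta(\sigma_2)|
\prod_{\alpha\in\sigma_1,\,\beta\in\sigma_2}|\alpha-\beta|
=|\Delta(\sigma_1\cup\sigma_2)|.
\end{equation}

Suppose that $k\ge1$, and take $d=1$. There is one invariant line for each real
eigenvalue, so the left side of \eqref{rec} is $k\,\E\,g(\sigma(P_m))$. On the
right side, insert \eqref{pdf} for $P^{(1)}$, and for $P^{(N-1)}$ with $k-1$
real eigenvalues. The constants $\K_1$ and $\K_{N-1}$ cancel, and \eqref{vdm}
gives
\[
k\,\E\,g(\sigma(P_m))=\frac{\K_N}{(k-1)!\,l!}\int g\,|\Delta|
\prod_{j=1}^kw_r^{(m)}(\lambda_j)\,\dd\lambda_j
\prod_{j=1}^lw_c^{(m)}(x_j,y_j)\,\dd x_j\,\dd y_j.
\]

Suppose instead that $k=0$, and take $d=2$. A matrix with distinct non-real
eigenvalues has exactly $l$ invariant planes. Inserting \eqref{pdf} for
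$P^{(2)}$ and $P^{(N-2)}$, both without real eigenvalues, gives in the same way
\[
l\,\E\,g(\sigma(P_m))=\frac{\K_N}{(l-1)!}\int g\,|\Delta|
\prod_{j=1}^lw_c^{(m)}(x_j,y_j)\,\dd x_j\,\dd y_j.
\]
Dividing by $k$ or by $l$, respectively, proves \eqref{pdf}.
\end{proof}

\begin{remark}
The result of \cite{KSZ10} for one factor now follows as a special case. Let
$m=1$ and $z=x+\ii y$. For $L\ge2$, use
$(1-\mu_+^2)(1-\mu_-^2)=(1-|z|^2)^2-s^2$ and substitute
$s^2+4y^2=|1-z^2|^2u^2$ in \eqref{wc} to obtain
\[
w_c^{(1)}(x,y)=\frac{L(L-1)}\pi\,|1-z^2|^{L-2}
\int_{2y/|1-z^2|}^1(1-u^2)^{(L-3)/2}\,\dd u.
\]
For $L=1$, the determinant $t$ is distributed as an entry of a Haar matrix in
$O(3)$, and so is uniform on $(-1,1)$. The larger singular value is $1$, so
$s=1-t$ for $t>0$. Then \eqref{wcgen} gives
$w_c^{(1)}(x,y)=1/(\pi|1-z^2|)$.
\end{remark}

\end{document}
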